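# Exact and linearly stable quantum-droplet necklaces in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that necklace clusters of three-dimensional quantum droplets in free space can be exact stationary states of a binary Bose–Einstein condensate, and that they can be linearly stable against all perturbations. The two components carry different staircase phases, so that neighboring droplets attract through one component and repel through the other. A small difference between the chemical potentials balances these forces at a radius that we find in closed form. For equal intraspecies couplings, such necklaces exist with any number $\mathcal N\ge5$ of droplets, and they are nonlinearly stable against perturbations that keep the cyclic symmetry. They have an exponentially weak symmetry-breaking instability. An arbitrarily small asymmetry of the couplings admits necklaces, for example with six droplets, whose entire Bogoliubov–de Gennes spectrum is purely imaginary. All results are analytical and concern widely spaced droplets.

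## 1. Introduction

A ring of solitons in a uniform medium tends to contract or expand. Expanding necklace beams were introduced in Ref. [1]. Desyatnikov and Kivshar [2] showed that a staircase phase produces rotating clusters, which are generally metastable. In binary condensates, the Lee–Huang–Yang (LHY) repulsion supports self-bound quantum droplets (QDs) [3], and metastable rings of two-dimensional (2D) QDs were found in Ref. [4].

Dong, Liu and Malomed [5] studied such rings in 3D free space, with identical wave functions in the two components. In their simulations, rings launched near the minimum of a trial energy survive perturbations up to $t>1500$. They describe these clusters as quasi-stable patterns that are not true stationary states. Later work includes metastable necklaces confined by a flat-top background [6] and stable clusters of vortex lines inside one trapped QD [7].

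Two components offer more freedom. The balance between attraction in one component and repulsion in the other is known for pairs of 1D vector solitons [8,9]. Related states include necklace-ring vector solitons [10] and the 2D multipole QDs computed in Ref. [11], some of which are stable. Stationary polygonal patterns have also been constructed rigorously for other Schrödinger equations [12,13]. To our knowledge, no stationary, linearly stable ring of separate droplets has been obtained in 3D free space.

Here we construct one. Theorem 1 gives exact stationary necklaces, in particular in the two-component model of Ref. [5]. Theorem 2 gives a condition on a single QD under which a necklace has no unstable mode, and we verify it for couplings arbitrarily close to those of Ref. [5]. The proofs use Lyapunov–Schmidt reduction [14], the energy method [15], Krein-signature counting [16], and Connelly's idea of stiffening a polygon by prestress [17].

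Section 2 introduces the model and individual QDs. Section 3 states and proves the results on clusters, and Section 4 concludes.

## 2. The model

We consider the coupled Gross–Pitaevskii equations in $\mathbb R^3$,

$$
i\partial_t\Psi_j=-\tfrac12\nabla^2\Psi_j+F_j(\Psi),\qquad
F_j=\left(g_j|\Psi_j|^2+l_j|\Psi_j|^3-g|\Psi_{3-j}|^2\right)\Psi_j, \tag{1}
$$

with $j=1,2$ and positive coefficients. The model of Ref. [5] has $g_j=1$, $l_j=g_L$ and $g>1$. The flow is globally well posed in $H^1$ [18]. It conserves the norms $N_j=\int|\Psi_j|^2$ and the energy

$$
E=\int\left[\tfrac12|\nabla\Psi|^2+P(\Psi)\right],\qquad
P=\sum_j\left(\tfrac12g_j|\Psi_j|^4+\tfrac25l_j|\Psi_j|^5\right)-g|\Psi_1\Psi_2|^2 .
$$

We use the real scalar product $(u,v)=\mathrm{Re}\int\bar u\cdot v$ and write $e_1,e_2$ for the basis of $\mathbb C^2$. The chemical potentials are

$$
\mu_j=-\kappa_j^2/2,\qquad \kappa_1=\kappa,\qquad \kappa_2=\kappa+\delta ,
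$$

where $\delta\ge0$ is small. Stationary states $\Psi_j=e^{-i\mu_jt}\psi_j$ are the zeros of the gradient $\mathcal G$ of the action $S=\frac12(E-\mu_1N_1-\mu_2N_2)$. We denote the Hessian of $S$ at $\psi$ by $\mathcal L_\psi$.

Regard a perturbation as a real four-component function, and let $\Omega$ represent multiplication by $i$. After complexification, a mode $e^{\lambda t}u$ obeys the Bogoliubov–de Gennes (BdG) equation

$$
\mathcal L_\psi u=\omega\sigma u,\qquad \lambda=i\omega,\qquad \sigma=i\Omega=\sigma^* . \tag{2}
$$

For localized $\psi$, the essential spectrum has real $\omega$. As in Ref. [5], we call $\psi$ *linearly stable* if all eigenvalues $\lambda$ are purely imaginary. Since both operators in (2) are Hermitian, eigenfunctions satisfy

$$
(\mathcal L_\psi u,u')=0\quad\text{whenever }\bar\omega\ne\omega' . \tag{3}
$$

In particular, every unstable mode has $(\mathcal L_\psi u,u)=0$.

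A *droplet* is a positive, radial, decaying stationary state $Q=(Q_1,Q_2)$. On imaginary perturbations, $\mathcal L_Q$ consists of two scalar operators with zero modes $Q_j>0$, so both are nonnegative with simple kernels. Let $\mathbb L$ be its action on real perturbations. We call $Q$ *regular* if $\mathbb L$ has exactly one negative eigenvalue, its kernel consists of the three translations, and $\det D<0$. Here

$$
D_{ij}=\frac{\partial N_i(Q)}{\partial\mu_j}=2\,(Q_ie_i,\mathbb L^{-1}Q_je_j).
$$

This is the two-component Vakhitov–Kolokolov condition. We also set

$$
\nu=N_1(Q)+N_2(Q),\qquad D_\pm=D_{11}+D_{22}\pm2D_{12}.
$$

By the implicit function theorem in radial $H^2$, a regular droplet persists under small changes of the chemical potentials and couplings. It stays positive because each $Q_j$ remains the ground state of its scalar operator. Below, $c$ and $C$ denote positive constants independent of $\delta$.

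An explicit family of mixtures is given, for $g>1$ and $0\le\gamma<1/g$, by

$$
g_1=\frac{1+g\gamma}{1-\gamma},\qquad g_2=\frac{1-g\gamma}{1+\gamma},\qquad
l_j=\frac{g_L}{b_j^3},\qquad b_{1,2}=\sqrt{1\mp\gamma}. \tag{4}
$$

The model of Ref. [5] is the case $\gamma=0$. For $\mu_1=\mu_2=\mu$, the pair $Q=(b_1q,b_2q)$ is stationary if

$$
-\tfrac12\nabla^2q-\mu q-(g-1)q^3+g_Lq^4=0 . \tag{5}
$$

Lewin and Rota Nodari [19, Theorems 2–4] proved the following facts, stated here in our scaling.

- For $\mu_{\rm cut}<\mu<0$, where $\mu_{\rm cut}=-25(g-1)^3/(216g_L^2)$, Eq. (5) has a unique positive radial decaying solution.
- The kernel of $L_s=-\frac12\nabla^2-\mu-3(g-1)q^2+4g_Lq^3$ consists of the translations.
- The function $\nu(\mu)=2\int q^2$ satisfies $\nu'>0$ near $0$, and $\nu'/\nu\to-\infty$ as $\mu\to\mu_{\rm cut}$.

Moreover, $L_s$ has exactly one negative eigenvalue. It has at most one because $q$ is a minimizer under one constraint [20], and at least one because its zero modes change sign.

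**Lemma 1.** *In the family (4), the droplet is regular whenever $\nu'<0$. There is a continuous function $\chi(\mu)$ with $0<\chi\le\nu/\kappa^2$ such that*

$$
D_+=\nu',\qquad D_{11}-D_{22}=-\gamma\nu',\qquad D_-=\gamma^2\nu'+4(1-\gamma^2)\chi . \tag{6}
$$

*Proof.* Substitution shows that $\mathbb L$ acts as $L_s$ along $(b_1,b_2)$. Along $(b_2,-b_1)$ it acts as

$$
L_a=-\tfrac12\nabla^2-\mu+(3+g)q^2+4g_Lq^3\ge|\mu| .
$$

Put $\chi=(q,L_a^{-1}q)$. Decomposing $Q_je_j$ along these two directions and using $(q,L_s^{-1}q)=\nu'/4$ gives

$$
D_{ij}=\tfrac14b_i^2b_j^2\nu'+(-1)^{i+j}b_1^2b_2^2\chi .
$$

This yields (6) and $\det D=(1-\gamma^2)\chi\nu'$. ∎

**Lemma 2.** *Let $Q$ be regular at $\delta=0$, and let $h(r)=e^{-\kappa r}/(1+r)$. For small $\delta$, $Q$ and its first two derivatives are bounded by $Ch$. Also $Q_j\sim A_je^{-\kappa_jr}/r$, where $A_j>0$ depends continuously on the parameters. For large $\ell=|\mathbf a|$,*

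$$
-\int F_j(Q(\mathbf r))\,Q_j(\mathbf r-\mathbf a)\,d\mathbf r=I_j(\ell)+O(e^{-5\kappa\ell/2}),\qquad
I_j(\ell)=2\pi A_j^2\frac{e^{-\kappa_j\ell}}{\ell}, \tag{7}
$$

*and the error bound also holds for two derivatives.*

*Proof.* Write $Q_j=G_j*f_j$, with $G_j=e^{-\kappa_jr}/(4\pi r)$ and $f_j=-2F_j(Q)$. The comparison principle gives $|Q|\le Ce^{-\kappa r/2}$. Inserting this into the convolution and differentiating gives the bounds by $Ch$. Hence $|f_j|\le Ce^{-3\kappa r}$.

For continuous radial $\rho=O(e^{-5\kappa r/2})$, the function $\varphi=r\,(G_j*\rho)$ solves $-\varphi''+\kappa_j^2\varphi=r\rho$. Variation of constants gives, with two derivatives,

$$
G_j*\rho=G_j\int\rho\,e^{\kappa_jx}\,d\mathbf r+O(e^{-5\kappa r/2}).
$$

Taking $\rho=f_j$ gives $4\pi A_j=\int f_je^{\kappa_jx}$. Taking $\rho=\frac12f_j*f_j$ gives (7). Finally, $A_j>0$ because $rQ_j$ is a positive decaying solution of $\varphi''=[\kappa_j^2+O(e^{-2\kappa r})]\varphi$. ∎

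## 3. QD clusters

Fix $\mathcal N\ge3$ and integers $M_1,M_2$. Set $\phi_j=2\pi M_j/\mathcal N$, $c_j=\cos\phi_j$ and $t_j=\tan\phi_j$. The necklace ansatz is

$$
W_j=\sum_{n=0}^{\mathcal N-1}e^{in\phi_j}Q_j(\mathbf r-\mathbf a_n),\qquad
\mathbf a_n=R\left(\cos\tfrac{2\pi n}{\mathcal N},\sin\tfrac{2\pi n}{\mathcal N},0\right). \tag{8}
$$

Adjacent droplets are a distance $d=2R\sin(\pi/\mathcal N)$ apart. The ansatz belongs to the flow-invariant space

$$
X=\{u\in H^1:\ u_j(\mathsf R\mathbf r)=e^{i\phi_j}u_j(\mathbf r)\},
$$

where $\mathsf R$ is the rotation by $2\pi/\mathcal N$ about the $z$-axis.

**Theorem 1 (stationary necklaces).** *Suppose that, at $\delta=0$, the droplet is regular and*

$$
c_1>0>c_2,\qquad \Lambda:=\frac{A_2^2|c_2|}{A_1^2c_1}>1 . \tag{9}
$$

*For all sufficiently small $\delta>0$, the following statements hold.*

*(a) Equation (1) has a stationary state $\psi\in X$ with $\|\psi-W\|_{H^2}\le Ce^{-\kappa d}$, where*

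$$
d=2R\sin\frac{\pi}{\mathcal N}=\frac{\ln\Lambda}{\delta}+\frac1\kappa+O(\delta). \tag{10}
$$

*Here $Q$ and $\Lambda$ are evaluated at the given $\delta$.*

*(b) The state is orbitally stable in $X$. A solution in $X$ that starts sufficiently close to $\psi$ stays within any prescribed $H^1$ distance of it for all time, up to phase shifts, rotations about the $z$-axis and translations along it.*

*(c) Without any symmetry restriction, every BdG eigenvalue satisfies $|\mathrm{Re}\,\lambda|\le Ce^{-\kappa d/2}$.*

In the model of Ref. [5], $A_1=A_2$ at $\delta=0$. Theorem 1 therefore applies to every droplet with $\nu'<0$, every $\mathcal N\ge5$ and every $1\le M_1<\mathcal N/4$, with $M_2=\lfloor\mathcal N/2\rfloor$.

**Theorem 2 (stability against all perturbations).** *Let $\mathcal N$ be even, $\mathcal N/8<M_1<\mathcal N/4$ and $M_2=\mathcal N/2-M_1$. Suppose that, at $\delta=0$, the droplet is regular and*

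$$
A_2>A_1,\qquad D_{11}>D_{22},\qquad D_+<0,\qquad
-\tfrac12\cot^2\phi_1<\frac{\kappa^2D_-}{\nu}<0 . \tag{11}
$$

*Then the necklace of Theorem 1 exists and is linearly stable for all sufficiently small $\delta>0$.*

The smallest case is $(\mathcal N,M_1,M_2)=(6,1,2)$. Every even $\mathcal N\ge10$ is also covered.

**Corollary.** *Fix such a triple, any $g>1$ and $g_L>0$, and any $0<\gamma<1/g$. The mixture (4) has linearly stable stationary necklaces for all $\mu_1$ in a nonempty open interval. Such necklaces also exist for all couplings sufficiently close to (4).*

*Proof.* By (6), the continuous function $\kappa^2D_-/\nu$ is positive near $\mu=0$ and tends to $-\infty$ as $\mu\to\mu_{\rm cut}$. The last condition in (11) therefore holds on an open interval. There $D_-<0$ forces $\nu'<0$, which gives regularity, $D_+<0$ and $D_{11}>D_{22}$. Also $A_2/A_1=b_2/b_1>1$. All these conditions are open in the couplings. ∎

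Some asymmetry is needed for the necklaces constructed here.

**Proposition.** *For $\gamma=0$, each necklace of Theorem 1 has an eigenvalue with $\mathrm{Re}\,\lambda\ge c\,d^{-1/2}e^{-\kappa d/2}$ when $\delta$ is small.*

### 3.1. Reduction to positions and phases

We now allow arbitrary centers and phases $\mathbf p=(\mathbf a_n,\theta_{n1},\theta_{n2})_n$, with all mutual distances at least $d-1/\kappa$ and $d$ large. Write

$$
W=\sum_nW^n,\qquad W_j^n=e^{i\theta_{nj}}Q_j(\mathbf r-\mathbf a_n),\qquad
h_n=h(|\mathbf r-\mathbf a_n|),\qquad \eta=e^{-\kappa d/2}.
$$

A superscript $n$ always denotes a copy shifted and phased in this way. Let $Z$ be the family of $5\mathcal N$ derivatives $\partial W/\partial p_\alpha$, and let $\Pi$ be the $L^2$ projection onto $Z^\perp$. The triangle inequality and the integrability of $(1+r)^{-4}$ give

$$
\|h_nh_m\|_{L^2}\le C\eta^2,\qquad \|h_nh_m\|_{L^1}\le C\eta^{3/2}\qquad(n\ne m). \tag{12}
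$$

Choose $\tau\in\mathbb R^2$ with $\tau^TD\tau<0$. Put $V=\sum_j\tau_jQ_je_j$ and $Y=\sum_j\tau_j\partial_{\mu_j}Q$. Then $\mathcal L_QY=V$ and $(\mathcal L_QY,Y)<0$.

**Lemma 3.** *For large $d$ and small $\delta$:*

*(a) On $Z^\perp$, the operator $\Pi\mathcal L_W\Pi$ has exactly $\mathcal N$ negative eigenvalues and a uniformly bounded inverse from $L^2$ to $H^2$. For $v\perp Z$,*

$$
(\mathcal L_Wv,v)\ge c\|v\|_{H^1}^2-C\sum_n|(v,V^n)|^2 . \tag{13}
$$

*(b) There is a unique small $w(\mathbf p)\perp Z$ with $\Pi\mathcal G(W+w)=0$. It is $O(\eta^2)$ in $H^2$, together with its first two $\mathbf p$-derivatives.*

*(c) Critical points of $\Phi(\mathbf p)=S(W+w)-\mathcal NS(Q)$ give exact stationary states. With an error bounded in $C^2$,*

$$
\Phi=-\sum_{n<m}\sum_jI_j(|\mathbf a_n-\mathbf a_m|)\cos(\theta_{nj}-\theta_{mj})+O(\eta^4). \tag{14}
$$

*Proof.* (a) The space $V^\perp$ is the $\mathcal L_Q$-orthogonal complement of the negative direction $Y$. Since $\mathcal L_Q$ has only one negative eigenvalue, its form is nonnegative on $V^\perp$ and vanishes there only on $\ker\mathcal L_Q$. The form is a compact perturbation of a coercive one. Adding large multiples of $(v,V)^2$ and of the squared projection onto the kernel therefore makes it coercive.

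Take a partition $\sum_n\chi_n^2+\chi_\infty^2=1$ with gradients $O(1/d)$. Here $\chi_n=1$ within distance $d/8$ of $\mathbf a_n$, and $\chi_n=0$ beyond $d/4$. The form of $\mathcal L_W$ is the sum of the localized forms, up to $O(d^{-2})\|v\|^2$. We have $W-W^n=o(1)$ on the support of $\chi_n$, and $W=o(1)$ on that of $\chi_\infty$. Summing the single-droplet inequalities proves (13).

By the min–max principle, at most $\mathcal N$ eigenvalues lie below $c$. The trial functions $\Pi Y^n$ show that $\mathcal N$ eigenvalues lie below a fixed negative number. This proves (a).

(b) The residual is $\mathcal G(W)=F(W)-\sum_nF(W^n)$. Since $F\in C^3$ and $F(0)=DF(0)=0$, the residual and its first two $\mathbf p$-derivatives are bounded pointwise by $C\sum_{n\ne m}h_nh_m$. They are therefore $O(\eta^2)$ in $L^2$. Apply the contraction principle in $H^2$ to

$$
\Pi\mathcal G(W+\Pi w)+(1-\Pi)w=0 .
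$$

The linearization at $w=0$ is uniformly invertible by (a). The first two $\mathbf p$-derivatives of the left side are $O(\eta^2+\|w\|_{H^2})$. Differentiating the equation twice gives the stated bounds.

(c) At a critical point, $\mathcal G(W+w)$ lies in the span of $Z$ and is orthogonal to

$$
\tilde Z=\partial_{\mathbf p}(W+w)=Z+O(\eta^2).
$$

Hence it vanishes. By (b), $S(W+w)-S(W)=O(\eta^4)$ in $C^2$. Using the equation for each $W^n$, we obtain

$$
S(W)-\mathcal NS(Q)=\tfrac12\sum_{n\ne m}(F(W^n),W^m)+\tfrac12\int\mathcal R,
$$

$$
\mathcal R=P(W)-\sum_nP(W^n)-\sum_{n\ne m}DP(W^n)W^m .
$$

At a point where $h_n$ is the largest tail, expand $P(W)$ about $W^n$. We have $|D^kP(u)|\le C|u|^{4-k}$ for bounded $u$ and $k\le4$. Thus $\mathcal R$ and its first two $\mathbf p$-derivatives are bounded there by $Ch_n^2\sum_{m\ne n}h_m^2$. Equations (7) and (12) now give (14). ∎

By uniqueness of $w$, the reduction respects Euclidean motions, global phase shifts and relabeling.

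At a critical point, set $\psi=W+w$, $\mathcal L=\mathcal L_\psi$ and $K=\nabla^2\Phi$. Part (a) also holds for $\mathcal L$, since $w$ is uniformly small. Differentiating $\Pi\mathcal G(W+w)=0$ gives $\Pi\mathcal L\tilde Z=0$. Every $u$ can be written uniquely as $u=\tilde Zp+v$ with $v\perp Z$, and then

$$
(\mathcal Lu,u)=K[p]+(\mathcal Lv,v). \tag{15}
$$

Consequently, the numbers of negative eigenvalues obey

$$
n_-(\mathcal L)=\mathcal N+n_-(K). \tag{16}
$$

### 3.2. Proof of Theorem 1

*(a)* On configurations (8) with spacing $\ell$, Eq. (14) becomes

$$
\Phi/\mathcal N=U(\ell)+O(e^{-\sqrt2\kappa\ell}),\qquad U=-c_1I_1-c_2I_2,
$$

with two derivatives. Put $\hat\kappa_j=\kappa_j+1/\ell$, so that $I_j'=-\hat\kappa_jI_j$. Then

$$
U'=c_1\hat\kappa_1I_1\left[1-\Lambda\frac{\hat\kappa_2}{\hat\kappa_1}e^{-\delta\ell}\right].
$$

For $\ell=\delta^{-1}\ln\Lambda+1/\kappa+s$ with bounded $s$, the bracket is $\delta s+O(\delta^2)$. Hence $d\Phi/d\ell$ changes sign and has a zero $\ell=d$ satisfying (10).

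At a cyclically symmetric configuration, the gradient of $\Phi$ is itself symmetric. The symmetric variations consist of the change of radius and four exact symmetries of $\Phi$. Thus the full gradient vanishes, and Lemma 3 proves (a).

For later use, put $J_j=c_jI_j(d)$ and $J=J_1\asymp\eta^2/d$. Note that $\delta\asymp1/d$. The force balance and the identity $I_j''=(\hat\kappa_j^2+\ell^{-2})I_j$ give

$$
\hat\kappa_2J_2=-\hat\kappa_1J\,[1+O(e^{-\kappa d/3})],\qquad
U''(d)=\kappa\delta J\,[1+o(1)]. \tag{17}
$$

*(b)* Let $u\in X$ satisfy $(u,\psi_je_j)=0$ for $j=1,2$. The four symmetry generators satisfy these constraints and lie in $\ker\mathcal L$. Modulo these generators, $u=p_R\tilde Z_R+v$, where $\tilde Z_R$ changes the radius and $v\in X\cap Z^\perp$.

The products $(v,V^n)$ are independent of $n$. Also

$$
\sum_j\tau_j\psi_je_j=\sum_nV^n+O(\eta^2),\qquad (\tilde Z,V^n)=O(\eta^{3/2}).
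$$

The constraints therefore imply $|(v,V^n)|\le C\eta^{3/2}(|p_R|+\|v\|)$. Since $\eta^3=o(\delta J)$, Eqs. (13), (15) and (17) yield

$$
(\mathcal Lu,u)\ge c\,\delta J|p_R|^2+c\|v\|_{H^1}^2 . \tag{18}
$$

The standard energy argument [15] now applies. For $\Psi\in X$ near the orbit of $\psi$, use the symmetries to make $u=\Psi-\psi$ orthogonal to the generators. With $\Delta N_j=N_j(\Psi)-N_j(\psi)$, we have $2(u,\psi_je_j)=\Delta N_j-\|u_j\|^2$. Taylor expansion and (18) give

$$
S(\Psi)-S(\psi)+C_\delta\sum_j(\Delta N_j)^2\ge c_\delta\|u\|_{H^1}^2
$$

for small $u$. The left side is conserved, which proves (b).

*(c)* Let $u=\tilde Zp+v$ solve (2), with $\|u\|_{L^2}=1$ and nonreal $\omega$. We may assume $|\omega|\ge\eta$. Since $\Pi\mathcal L\tilde Z=0$ and $K=O(\eta^2)$, we have $\mathcal L\tilde Z=O(\eta^2)$. Testing (2) against $\tilde Z$ gives $(u,\sigma\tilde Z)=O(\eta)$.

Each $V^n$ is a combination of the vectors $\sigma Z$, so $(v,V^n)=O(\eta)$. Equations (3), (13) and (15) then give $\|v\|_{H^1}=O(\eta)$. Therefore $|\omega|=|(\mathcal Lu,\sigma u)|=O(\eta)$. ∎

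### 3.3. Slow modes

For small $\omega$, Lemma 3(a) lets us solve the $Z^\perp$ part of (2):

$$
v=\omega\mathcal B_\omega\sigma\tilde Zp,\qquad
\mathcal B_\omega=[\Pi(\mathcal L-\omega\sigma)\Pi]^{-1}\Pi .
$$

Equation (2) is then equivalent to $T(\omega)p=0$, where

$$
T(\omega)=K-\omega\tilde Z^*\sigma\tilde Z-\omega^2\tilde Z^*\sigma\mathcal B_\omega\sigma\tilde Z . \tag{19}
$$

This matrix is analytic in $\omega$ and Hermitian for real $\omega$. We compute its three terms as $\delta\to0$.

For a single droplet, all products $(Z_\alpha,\Omega Z_\beta)$ vanish. Hence $\tilde Z^*\sigma\tilde Z=O(\eta^{3/2})=o(\sqrt J)$.

Next, $\mathcal L_Q(ixQ)=-i\partial_xQ$ and $\mathcal L_Q\partial_{\mu_j}Q=Q_je_j$. Shifted copies of these identities hold for $\mathcal L$ up to $o(1)$ in $L^2$. Since $\mathcal B_0$ is uniformly bounded, $\tilde Z^*\sigma\mathcal B_0\sigma\tilde Z$ converges to a block-diagonal matrix. Its block for each droplet is

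$$
\mathcal M=\tfrac12\,\mathrm{diag}(\nu,\nu,\nu,D).
$$

To compute $K$, let $p$ consist of displacements $\mathbf y_n$ and phase changes $\vartheta_{nj}$. Define the bond elongations and phase differences by

$$
\xi_n=\frac{\mathbf a_{n+1}-\mathbf a_n}{d}\cdot(\mathbf y_{n+1}-\mathbf y_n),\qquad
\alpha_{jn}=\vartheta_{n+1,j}-\vartheta_{nj}.
$$

The nearest-neighbor terms of (14) contribute

$$
K_{\rm b}+\frac{U'(d)}d\sum_n\left(|\mathbf y_{n+1}-\mathbf y_n|^2-\xi_n^2\right), \tag{20}
$$

where

$$
K_{\rm b}=\sum_n\Big[U''\xi_n^2+\sum_jJ_j\left(\alpha_{jn}^2-2\hat\kappa_jt_j\xi_n\alpha_{jn}\right)\Big].
$$

All other contributions, and $U'(d)$ itself, are $o(J)$. By (17), $K/J$ converges to a form $K_0$. On each bond, its matrix in the variables $(\xi,\alpha_1,\alpha_2)$ is

$$
\hat K=\begin{pmatrix}0&-\kappa t_1&\kappa t_2\\-\kappa t_1&1&0\\ \kappa t_2&0&-1\end{pmatrix}.
$$

Altogether,

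$$
J^{-1}T(\sqrt J\,z)\longrightarrow K_0-z^2\mathcal M \tag{21}
$$

locally uniformly in $z\in\mathbb C$.

The cyclic symmetry commutes with $\mathcal L$ and $\sigma$. It splits (2) and (19) into sectors $k=0,\dots,\mathcal N-1$, in which $p_n\propto e^{2\pi ikn/\mathcal N}$ in the local cylindrical frames. Sector $0$ is the complexification of $X$. In sector $k$, up to a common phase factor,

$$
\xi=2\sin\tfrac\pi{\mathcal N}\cos\tfrac{\pi k}{\mathcal N}\,y_{\rm rad}
+2i\cos\tfrac\pi{\mathcal N}\sin\tfrac{\pi k}{\mathcal N}\,y_{\rm az},\qquad
\alpha_j=2i\sin\tfrac{\pi k}{\mathcal N}\,\vartheta_j .
$$

For $k\ne0$, this defines a surjective map $B:\mathbb C^5\to\mathbb C^3$ with $K_0=B^*\hat KB$. The nonzero roots $x$ of $\det(K_0-x\mathcal M)$ in this sector are therefore, with multiplicity, the nonzero eigenvalues of $\Gamma_k\hat K$. Here

$$
\Gamma_k=B\mathcal M^{-1}B^*=8\sin^2\tfrac{\pi k}{\mathcal N}\;\mathrm{diag}(\zeta_k/\nu,\,D^{-1}), \tag{22}
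$$

$$
\zeta_k=\cos^2\tfrac\pi{\mathcal N}+\sin^2\tfrac\pi{\mathcal N}\cot^2\tfrac{\pi k}{\mathcal N}\in(0,2).
$$

*Proof of the Proposition.* For $\gamma=0$, condition (9) means $|c_2|>c_1$. Hence $\det\hat K=\kappa^2(t_1^2-t_2^2)>0$. Since $\det\Gamma_k<0$, the real $3\times3$ matrix $\Gamma_k\hat K$ has a negative eigenvalue $x$. By (21) and Hurwitz's theorem, Eq. (2) has eigenvalues $\omega=\pm i\sqrt{J|x|}\,[1+o(1)]$. ∎

### 3.4. Proof of Theorem 2

Now $c_2=-c_1$ and $t_2=-t_1$. Write $t=t_1$. Condition (9) follows from $A_2>A_1$.

The limit (21) does not resolve the much slower bending modes of the ring. We control them by showing that stable modes account for every symmetry-breaking negative direction of $\mathcal L$.

**Step 1: $n_-(K)\le\mathcal N-1$.**

Write $\xi_n=\bar\xi+\tilde\xi_n$, where $\bar\xi$ is the mean. Since $\sum_n\alpha_{jn}=0$, completing squares gives

$$
K_{\rm b}=\mathcal NU''\bar\xi^2+\beta|\tilde\xi|^2+\sum_jJ_j|\alpha_j-\hat\kappa_jt_j\tilde\xi|^2 .
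$$

By (17),

$$
\beta=U''-t^2\sum_jJ_j\hat\kappa_j^2=\kappa\delta J(1+t^2)[1+o(1)]>0 .
$$

Only the term with $J_2$ is negative. Restrict to the subspace $\alpha_2=\hat\kappa_2t_2\tilde\xi$. Both sides have zero sum, so its codimension is at most $\mathcal N-1$. On this subspace,

$$
K_{\rm b}\ge c\,\delta J\,(|\xi|^2+|\alpha|^2). \tag{23}
$$

We show that $K\ge0$ there. Rigid motions and global phase shifts lie exactly in $\ker K$ and do not change $\xi$ or $\alpha$. We may therefore assume that $\mathbf y$ is orthogonal to the infinitesimal rigid motions and that $\sum_n\vartheta_{nj}=0$. Then $|\vartheta|\le C|\alpha|$.

Second neighbors are a distance $d_2=2d\cos(\pi/\mathcal N)<2d$ apart. They interact through

$$
U_2=-\cos(2\phi_1)(I_1+I_2).
$$

Because $\pi/4<\phi_1<\pi/2$, we have $U_2'<0<U_2''$. Put

$$
\varrho=e^{-\kappa d_2}/d,\qquad s=-U_2'(d_2)/d_2\asymp\varrho/d .
$$

Since $\mathcal N\ge6$, all remaining pairs are at least $2d$ apart and contribute $O(\eta^4)$. The radial force balance thus gives

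$$
U'(d)/d=4s\cos^2(\pi/\mathcal N)+O(\eta^4).
$$

The positional Hessian of a second-neighbor bond equals $-s|\mathbf y_{n+2}-\mathbf y_n|^2$ plus a squared longitudinal displacement with coefficient $U_2''-U_2'/d_2>0$. We drop this nonnegative square. The second-neighbor terms involving phases are bounded by $C\varrho(|\alpha|^2+|\alpha||\mathbf y|)$. Combining these facts with (20), we find

$$
K\ge K_{\rm b}+s\,\Sigma[\mathbf y]-Cs|\xi|^2-C\varrho\left(|\alpha|^2+|\alpha||\mathbf y|\right)-C\eta^4\left(|\mathbf y|^2+|\alpha|^2\right), \tag{24}
$$

where

$$
\Sigma[\mathbf y]=\sum_n\left[4\cos^2\tfrac\pi{\mathcal N}\,|\mathbf y_{n+1}-\mathbf y_n|^2-|\mathbf y_{n+2}-\mathbf y_n|^2\right].
$$

On the $m$-th Fourier harmonic of each Cartesian component, $\Sigma$ has the eigenvalue

$$
16\sin^2\tfrac{\pi m}{\mathcal N}\left(\cos^2\tfrac\pi{\mathcal N}-\cos^2\tfrac{\pi m}{\mathcal N}\right)\ge0 .
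$$

It vanishes only for $m=0,\pm1$, that is, on affine displacements of the polygon. If such a displacement also has $\xi=0$, its in-plane strain vanishes along three nonparallel edges. The strain is then zero, and the motion is rigid. Therefore $\Sigma[\mathbf y]+|\xi|^2\ge c|\mathbf y|^2$ for our $\mathbf y$.

Since $\varrho=o(\delta J)$ and $\eta^4=o(s)$, Eqs. (23) and (24) give

$$
K\ge c\,\delta J|\alpha|^2+c\,s|\mathbf y|^2-C\varrho|\alpha||\mathbf y| .
$$

The right side is nonnegative because $\varrho^2=o(\delta Js)$. This proves Step 1. By (16),

$$
n_-(\mathcal L)\le2\mathcal N-1 . \tag{25}
$$

**Step 2: each sector $k\ne0$ contains two stable modes of negative energy.**

The bond matrix factorizes as

$$
\hat K=\tfrac12(\mathbf f\,\mathbf h^T+\mathbf h\,\mathbf f^T),\qquad
\mathbf f=(0,1,1)^T,\qquad \mathbf h=(-2\kappa t,1,-1)^T .
$$

Besides zero, the eigenvalues of $\Gamma_k\hat K$ are therefore

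$$
x_\pm=\tfrac12\left[\mathbf f^T\Gamma_k\mathbf h\pm\sqrt{(\mathbf f^T\Gamma_k\mathbf f)(\mathbf h^T\Gamma_k\mathbf h)}\right]
=\frac{4\sin^2(\pi k/\mathcal N)}{|\det D|}\left[D_{11}-D_{22}\pm\sqrt{\Delta_k}\right],
$$

where

$$
\Delta_k=D_-\left(D_++\frac{4\kappa^2t^2\zeta_k}{\nu}\det D\right)
=(D_{11}-D_{22})^2+4\det D\left(1+\frac{\kappa^2t^2\zeta_kD_-}{\nu}\right).
$$

By (11), the first expression is a product of two negative numbers. By (11) and $\zeta_k<2$, the second is smaller than $(D_{11}-D_{22})^2$. Thus $x_+>x_->0$.

In this sector, $K_0$ has one positive direction, one negative direction and a three-dimensional kernel. The vectors $p_\pm$ solving $K_0p_\pm=x_\pm\mathcal Mp_\pm$ are $K_0$-orthogonal. Together with the kernel, they span $\mathbb C^5$. Hence one of them, say $p_*$ with root $x_*$, has $K_0[p_*]<0$.

In the sector, the determinant of the left side of (21) is real for real $z$. Its limit has simple zeros at $z=\pm\sqrt{x_*}$, so for small $\delta$ it changes sign near each. We obtain two distinct, exactly real eigenvalues

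$$
\omega_\pm=\pm\sqrt{Jx_*}\,[1+o(1)].
$$

After normalization, their null vectors converge to $p_*$. By (15), the corresponding eigenfunctions satisfy

$$
(\mathcal Lu_\pm,u_\pm)=JK_0[p_*]+Jx_*\mathcal M[p_*]+o(J)=2JK_0[p_*]+o(J)<0 .
$$

By (3), they are $\mathcal L$-orthogonal. Thus $\mathcal L$ is negative definite on their span.

**Step 3: there is no unstable mode.**

Sector $0$ contains the negative direction $\sum_nY^n$. Step 2 supplies two in each of the other $\mathcal N-1$ sectors. This exhausts the bound (25). In each sector $k\ne0$, the form of $\mathcal L$ is therefore nonnegative on the $\mathcal L$-orthogonal complement of $u_+,u_-$.

Suppose that $u$ is an eigenfunction with nonreal $\omega$. We may take it in a single sector.

If $k\ne0$, Eq. (3) puts $u$ in that complement and gives $(\mathcal Lu,u)=0$. By the Cauchy–Schwarz inequality, $u$ is $\mathcal L$-orthogonal to the entire complement. It is also $\mathcal L$-orthogonal to $u_\pm$, so $\mathcal Lu=0$.

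If $k=0$, test (2) against the two phase generators. This gives $(u,\psi_je_j)=0$. Equations (3) and (18) then show that $u$ is a combination of symmetry generators, so again $\mathcal Lu=0$.

Both cases contradict $\mathcal Lu=\omega\sigma u\ne0$. ∎

## 4. Conclusion

Necklaces of 3D QDs can be exact stationary states in free space when the two components carry different staircase phases. Their radius is given by (10). In the model of Ref. [5], they exist for every $\mathcal N\ge5$ and persist for all time under small cyclically symmetric perturbations. For an open set of couplings arbitrarily close to that model, there are necklaces with no unstable BdG mode at all. The condition (11) keeps the exchange of atoms between droplets oscillatory, while second-neighbor repulsion puts the ring under tension and prevents it from buckling.

These necklaces are dilute and weakly bound, and they differ from the dense clusters with identical components simulated in Ref. [5]. We have not estimated how small $\delta$ must be. Theorem 2 is a spectral statement, and nonlinear stability against symmetry-breaking perturbations remains open. We have also treated the couplings as independent parameters. For a specific atomic mixture, the hypotheses of Theorem 2 can be tested by a calculation on one spherical droplet.

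## References

[1] M. Soljačić, S. Sears, M. Segev, Phys. Rev. Lett. 81 (1998) 4851.

[2] A. S. Desyatnikov, Yu. S. Kivshar, Phys. Rev. Lett. 88 (2002) 053901.

[3] D. S. Petrov, Phys. Rev. Lett. 115 (2015) 155302.

[4] Y. V. Kartashov, B. A. Malomed, L. Torner, Phys. Rev. Lett. 122 (2019) 193902.

[5] L. Dong, D. Liu, B. A. Malomed, Robust quantum-droplet necklace clusters in three dimensions, arXiv:2511.22231.

[6] D. A. Zezyulin, Metastable soliton necklaces confined by the boundary of a flattop region, arXiv:2608.11885.

[7] L. Dong, Y. V. Kartashov, Stable rotating vortex clusters in three-dimensional quantum droplets, arXiv:2608.24036.

[8] M. Haelterman, A. P. Sheppard, A. W. Snyder, Opt. Lett. 18 (1993) 1406.

[9] J. Yang, Phys. Rev. E 64 (2001) 026607.

[10] A. S. Desyatnikov, Yu. S. Kivshar, Phys. Rev. Lett. 87 (2001) 033901.

[11] Y. V. Kartashov, B. A. Malomed, L. Torner, Phys. Rev. Research 2 (2020) 033522.

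[12] T.-C. Lin, J. Wei, Physica D 220 (2006) 99.

[13] M. Musso, F. Pacard, J. Wei, J. Eur. Math. Soc. 14 (2012) 1923.

[14] A. Floer, A. Weinstein, J. Funct. Anal. 69 (1986) 397; Y.-G. Oh, Commun. Math. Phys. 131 (1990) 223.

[15] M. I. Weinstein, Commun. Pure Appl. Math. 39 (1986) 51; M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. 94 (1990) 308.

[16] T. Kapitula, P. G. Kevrekidis, B. Sandstede, Physica D 195 (2004) 263; D. E. Pelinovsky, Proc. R. Soc. A 461 (2005) 783.

[17] R. Connelly, Invent. Math. 66 (1982) 11.

[18] T. Cazenave, *Semilinear Schrödinger Equations*, American Mathematical Society, 2003.

[19] M. Lewin, S. Rota Nodari, Calc. Var. Partial Differ. Equ. 59 (2020) 197; arXiv:2006.02809.

[20] H. Berestycki, P.-L. Lions, Arch. Ration. Mech. Anal. 82 (1983) 313.
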